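# Trapping of two-dimensional excitons by non-homogeneous magnetic fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center-of-mass Hamiltonian of a two-dimensional exciton is derived, with a proven error bound, for slowly varying magnetic fields of any strength and sign. Besides a potential and a renormalized mass, it contains an explicit vector potential, so that the neutral exciton feels a Lorentz force. In a circular trap this force splits the levels of opposite angular momentum. Trapping criteria are then proved for the full electron–hole problem without any adiabatic assumption. Every local depression of a uniform field traps the exciton, no local enhancement does, and the trapping energy obeys a sharp upper bound. A wide magnetized disk traps at arbitrarily weak magnetization.

## I. Introduction

The energy of an exciton depends on the magnetic field, so a field that varies in space can confine it. Freire, Matulis, Peeters, Freire and Farias [1] described this by a center-of-mass Hamiltonian with a potential proportional to $B^2$ and a position-dependent mass. They obtained it by expanding to second order in the field and in the exciton radius. Later work added spin and wire geometries [2] and treated dichalcogenide monolayers [3]. These derivations are formal and are restricted to weak fields.

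Fields of arbitrary strength have been studied in the homogeneous case [4,5]. Effective gauge fields for excitons are known when the electron and the hole see different fields [6], and when a non-uniform electric field is present [7]. We know of no controlled treatment of the problem posed in Ref. [1].

The aim of this paper is to give one for the lowest internal state of the exciton. There are three main results.

1. An effective Hamiltonian valid at every field strength, with a uniform error bound (Theorem 1).
2. The levels of a circular trap through the next order (Theorem 2). The position-dependent mass enters at this order together with three terms absent from Ref. [1]. One of them removes the degeneracy of the levels $\pm m$.
3. Exact trapping criteria for profiles of any size (Theorem 3).

Several tools are borrowed. The lower bound uses the commutator argument of Loss and Thaller [8], with their constant weight replaced by a function of the electron–hole distance. The comparison with the Landau orbital follows ideas of Avron, Herbst and Simon [9]. Real trial functions in the Poincaré gauge were used in Ref. [10]. The resolvent estimate with a corrector is modeled on homogenization theory [11].

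The effective Hamiltonian is derived in Sec. II, and circular traps are treated in Sec. III. Section IV contains the trapping criteria, which are applied to specific profiles in Sec. V. Section VI concludes.

## II. The effective Hamiltonian

### A. The two-particle problem

We set $\hbar=e/c=\mu=1$, where $\mu$ is the reduced mass. With the electron at $x$ and the hole at $y$,

$$H=\frac{\nu_e}{2}\big(p_x+A(x)\big)^2+\frac{\nu_h}{2}\big(p_y-A(y)\big)^2+V(|x-y|).\tag{1}$$

Here $\nu_{e,h}=1/m_{e,h}$, so that $\nu_e+\nu_h=1$ and $\nu_e\nu_h=1/M$, with $M$ the total mass. We put $\xi=\nu_e-\nu_h$. The field $B=\operatorname{curl}A$ is bounded and $C^1$. The interaction is continuous and strictly increasing on $(0,\infty)$, with $-\mathrm{const}/r\le V<0$. This includes the Coulomb and Rytova–Keldysh potentials.

The coordinates $r=x-y$ and $R=\nu_hx+\nu_ey$ have momenta $p$ and $P$. We write $r^\perp=(-r_2,r_1)$ and $L=r^\perp\cdot p$, and use $r$ also for $|r|$. The quadratic form of an operator $T$ is $T[\psi]$.

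We remove from the wave function the phase $\exp(-i\int_y^xA\cdot dl)$, taken along the straight segment. This gives, without approximation,

$$\begin{aligned}H&=\frac{\nu_e}{2}\big(p_x+\tfrac12B_er^\perp\big)^2+\frac{\nu_h}{2}\big(p_y+\tfrac12B_hr^\perp\big)^2+V\\&=\frac12\big(p+\tfrac12(\nu_eB_e-\nu_hB_h)r^\perp\big)^2+\frac1{2M}\big(P+\tfrac12(B_e+B_h)r^\perp\big)^2+V,\end{aligned}\tag{2}$$

where

$$B_e=\int_0^12s\,B(y+sr)\,ds,\qquad B_h=\int_0^12s\,B(x-sr)\,ds.$$

For constant $B$, let $E(B)$ and $\phi_B>0$ be the ground-state energy and normalized radial ground state of $p^2/2+B^2r^2/8+V$. We use the following standard facts.

- The eigenvalue is isolated, and $E(B)<|B|/2$.
- $\phi_B(r)$ is Lipschitz in $r$ and jointly continuous in $(B,r)$. It decays exponentially, uniformly for bounded $B$.
- $E$ is a concave, increasing function of $B^2$, with derivative $\langle r^2\rangle/8$.

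Given a reference field $B_0\ge0$, we abbreviate

$$\phi=\phi_{B_0},\quad E_0=E(B_0),\quad\beta=\langle r^2\rangle/8,\quad b=B-B_0,\quad t=B^2-B_0^2.$$

### B. Exact upper and lower bounds

Insert $\phi(r)g(R)$ in Eq. (2), and apply Jensen's inequality to $B_e^2$ and $B_h^2$. The result is

$$H[\phi g]-E_0\|g\|^2\le\frac{\|\nabla g\|^2}{2M}+\int(k*t)|g|^2+\int a\cdot\operatorname{Re}(\bar gPg).\tag{3}$$

Here $a=(2M)^{-1}\int\phi^2(B_e+B_h)r^\perp d^2r$, and

$$(k*t)(R)=\int d^2r\,\frac{r^2\phi^2}{8}\int_0^12s\,ds\,\Big[\nu_e\,t\big(R+(s-\nu_h)r\big)+\nu_h\,t\big(R+(\nu_e-s)r\big)\Big].$$

Thus $k$ is a positive radial measure of mass $\beta$. It has exponential tails, and its second moment is at most $\langle r^4\rangle/8$. The last term of Eq. (3) vanishes for real $g$.

For the lower bound, define

$$\sigma(r)=\frac{B_0}{\phi(r)^2}\int_r^\infty s\,\phi(s)^2ds,$$

$$\Pi_e=p_x+\tfrac12(B_e-B_0)r^\perp,\qquad\Pi_h=p_y+\tfrac12(B_h-B_0)r^\perp.$$

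**Lemma 1.** *We have $0\le\sigma<1$. For every profile $B$ and every $\psi=\phi u$ in the form domain,*

$$H[\psi]-E_0\|\psi\|^2\ge\frac12\int\phi^2\Big\{(1-\sigma)\big(\nu_e|\Pi_eu|^2+\nu_h|\Pi_hu|^2\big)+\sigma\big(\nu_eb(x)+\nu_hb(y)\big)|u|^2\Big\}.\tag{4}$$

*Proof.* If $B_0=0$, then $\sigma=0$. Otherwise let $\phi_L=e^{-B_0r^2/4}$. The Wronskian $r(\phi_L\phi'-\phi\phi_L')$ vanishes at $0$ and at $\infty$. Its derivative is $2r\phi\phi_L(V-E_0+B_0/2)$, which changes sign once, from negative to positive. Hence the Wronskian is negative and $\phi/\phi_L$ is strictly decreasing. Therefore

$$\sigma<B_0\phi_L^{-2}\int_r^\infty s\phi_L^2\,ds=1.$$

By density it suffices to prove Eq. (4) for smooth, compactly supported $\psi$. Fix $y$, and put $\Pi=\Pi_e$ and $j=\operatorname{Re}(\bar u\Pi u)$. The equation for $\phi$ gives

$$\tfrac12\big\|(p_x+\tfrac12B_er^\perp)\psi\big\|^2+\int(V-E_0)|\psi|^2=\frac12\int\phi^2\big(|\Pi u|^2+B_0r^\perp\cdot j\big).$$

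The weight $\sigma$ was chosen so that $B_0\phi^2r^\perp=-\nabla^\perp(\sigma\phi^2)$. Moreover,

$$\operatorname{curl}j=b(x)|u|^2+2\operatorname{Im}(\overline{\Pi_1u}\,\Pi_2u).$$

After an integration by parts, the right-hand side above becomes

$$\frac12\int\phi^2\Big\{|\Pi u|^2+2\sigma\operatorname{Im}(\overline{\Pi_1u}\,\Pi_2u)+\sigma b(x)|u|^2\Big\}.$$

The middle term is at least $-\sigma|\Pi u|^2$. Complex conjugation gives the same estimate for the hole at fixed $x$. Integrating the two estimates and adding them with weights $\nu_e,\nu_h$ proves Eq. (4). ∎

Now take $B_0=\inf|B|$. Complex conjugation reverses the field, so we may assume $B\ge B_0$ when $B_0>0$. Then $\sigma b\ge0$ in all cases, and

$$H\ge E(\inf|B|).\tag{5}$$

### C. Separation of the internal motion

For the rest of this section, $B_0=\inf|B|$ and $B$ is $C^2$, with

$$|B|\le B_*,\qquad|\nabla B|\le\varepsilon,\qquad|\nabla^2B|\le\varepsilon^2,\qquad0\le\varepsilon\le1.\tag{6}$$

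Constants $c,C>0$, including those implied by $\lesssim$, depend only on $B_*$, $V$ and the masses. Let $\varepsilon\le\delta\le1$ with $\delta>0$, and put $K=H-E_0+\delta$. By Eq. (5), $K\ge\delta$.

**Lemma 2.** *There is a disk $D=\{|r|<2r_0\}$, depending only on $B_*$ and $V$, with the following property. If $g(R)$ is the mean of $\psi/\phi$ over $D$ and $\eta=\psi-\phi g$, then*

$$\|\nabla g\|^2+\|(t+\delta)^{1/2}g\|^2+\|\eta\|^2+K[\eta]\lesssim K[\psi].\tag{7}$$

*Proof.* The kinetic energy in Eq. (1) is at least $B_0/2$. The function $B/2-E(B)$ has a positive minimum on $[0,B_*]$. Hence, for $r_0$ large, $K\ge c$ on functions supported in $|r|>r_0$. Let $S=\mathbb R^2\times D$. Since $K\ge0$, the IMS localization formula [12] gives

$$\|\psi\|^2\lesssim K[\psi]+\int_S|\psi|^2.\tag{8}$$

On $D$, continuity and compactness give $c\le\phi\le C$, $1-\sigma\ge c$ and $\sigma\ge cB_0$. Lemma 1 then yields

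$$\int_S\big(|\Pi_eu|^2+|\Pi_hu|^2+B_0b(x)|u|^2\big)\lesssim K[\psi].$$

Consider the lowest magnetic Neumann eigenvalue of $D$ in a constant field $b$. It is continuous in $b$, positive for $b\ne0$, and asymptotic to $r_0^2b^2/2$ as $b\to0$. It is therefore at least $cb^2$ for $|b|\le B_*$.

Apply this at fixed $y$, where $\Pi_e=p_x+\frac12b(y)r^\perp+O(\varepsilon)$ on $D$. On $S$ the values $b(x)$, $b(y)$ and $b(R)$ differ by $O(\varepsilon)$. Since $t=b^2+2B_0b$ and $\delta\|\psi\|^2\le K[\psi]$, we obtain

$$\int_S(t+\delta)|u|^2\lesssim K[\psi].$$

The vector potentials in $\Pi_e$ and $\Pi_h$ are $O(t^{1/2}+\varepsilon)$ on $S$. Consequently the full gradient satisfies $\int_S|\nabla u|^2\lesssim K[\psi]$.

These two bounds control the terms with $g$ in Eq. (7). By Poincaré's inequality on $D$, they also give $\int_S|\eta|^2\lesssim K[\psi]$.

In Eq. (3) we have $k*t=\beta t+O(\varepsilon)$ and $a=O(\varepsilon)$. Thus $K[\phi g]\lesssim K[\psi]$, and so $K[\eta]\lesssim K[\psi]$. Applying Eq. (8) to $\eta$ completes the proof. ∎

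### D. The center-of-mass Hamiltonian

Introduce

$$h=\frac{p^2}{2}+\frac{B_0^2r^2}{8}+\frac{\xi B_0}{2}L+V-E_0,\qquad H_1=\frac{B_0}{M}\,r^\perp\cdot P.$$

Apply Lemma 2 in the constant field $B_0$ to $w(r)f(R)$. Spreading $f$ out and letting $\delta\to0$ shows that $h\ge c$ on $\phi^\perp$. With $\vartheta$ the polar angle of $r$, we may therefore define real radial functions $w_\pm$ by

$$h\,\big(w_\pm e^{\pm i\vartheta}\big)=r\phi\,e^{\pm i\vartheta}.$$

A radial exponential weight preserves parity, so Agmon's argument gives $\|e^{cr}w_\pm\|\le C$. With scalar products taken in $L^2(d^2r)$, set

$$\frac1{M^*}=\frac1M-\frac{B_0^2}{2M^2}\sum_\pm\langle r\phi,w_\pm\rangle,\tag{9}$$

$$\begin{aligned}\kappa={}&\kappa_0-\frac{B_0}{2M}\sum_\pm\Big\langle\Big[\pm\Big(\frac16-\frac1M\Big)+\frac{\xi B_0r^2}{6}\Big]r\phi,\;w_\pm\Big\rangle\\&-\frac{B_0^2}{4M^2}\sum_\pm\Big\langle w_\pm,\Big(\frac\xi2\pm\frac{B_0r^2}{4}\Big)w_\pm\Big\rangle,\qquad\kappa_0=\frac{\xi\langle r^2\rangle}{4M}.\end{aligned}\tag{10}$$

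Put $P_\pm=P_1\pm iP_2$, where the indices label Cartesian components. Then $r^\perp\cdot P=\sum_\pm\pm\frac i2re^{\pm i\vartheta}P_\mp$. Define

$$J_0f=\phi f,\qquad J_1f=\sum_\pm\mp\frac{iB_0}{2M}\,w_\pm e^{\pm i\vartheta}P_\mp f,\qquad J=J_0+J_1.$$

These operators satisfy $hJ_1+H_1J_0=0$.

The mass $M^*$ is positive and uniformly bounded. Indeed, in a constant field

$$K[Jf]=\frac{\|Pf\|^2}{2M^*}+\delta\|Jf\|^2+O(\|P^2f\|^2).$$

The mean of $Jf/\phi$ over $D$ is $f$, so Lemma 2 gives $\|Pf\|^2\lesssim K[Jf]$. Letting $\delta\to0$ and dilating $f$ gives $1/M^*\ge c$.

The effective Hamiltonian is

$$\boxed{H_{\rm eff}=\frac1{2M^*}\big(P+M^*\kappa\,\nabla^\perp B\big)^2+E\big(B(R)\big).}\tag{11}$$

It describes a particle in the effective magnetic field $M^*\kappa\,\Delta B$.

**Theorem 1.** *Assume Eq. (6), and let $\lambda_n$ denote the $n$th min–max value. For $\varepsilon\le\delta\le1$, $\delta>0$,*

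$$\big\|J_0^*(H-E_0+\delta)^{-1}J_0-(H_{\rm eff}-E_0+\delta)^{-1}\big\|\le C.\tag{12}$$

*For every $n$ with $\lambda_n(H_{\rm eff})-E_0+\varepsilon\le c$,*

$$|\lambda_n(H)-\lambda_n(H_{\rm eff})|\le C\big(\lambda_n(H_{\rm eff})-E_0+\varepsilon\big)^2.\tag{13}$$

The field may be strong, may vary by any amount, and may change sign. For weak fields, Eq. (13) covers the whole depth of the trap.

*Proof.* **Step 1: preliminary bounds.** Put $G=\nabla B(R)$ and $U=E(B(R))-E_0$. We shall use

$$ct\le U\le\beta t,\qquad\beta t-U\lesssim t^2,\qquad b^2+B_0|b|\le t,\qquad B_0|G|\lesssim\varepsilon t^{1/2}.\tag{14}$$

The first bound follows from concavity in $B^2$. The second is Temple's inequality with trial function $\phi$ when $t$ is small, and is trivial otherwise. The third follows from $t=b^2+2B_0b$. The fourth follows from $|\nabla t|^2\le2\|\nabla^2t\|_\infty t$, which holds because $t\ge0$.

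Let $K_{\rm eff}=H_{\rm eff}-E_0+\delta$ and $f=K_{\rm eff}^{-1}F$. Then $\delta\|f\|+\delta^{1/2}\|Pf\|\lesssim\|F\|$. Hence $F'=(P^2/2M^*+U)f$ has norm $\lesssim\|F\|$. Furthermore,

$$\operatorname{Re}\langle tf,F'\rangle=\frac{\|t^{1/2}Pf\|^2}{2M^*}+\int\Big(tU-\frac{\Delta t}{4M^*}\Big)|f|^2,$$

and $|\Delta t|\lesssim\delta^2$. It follows that

$$\|\nabla^2f\|+\|tf\|+\|(t+\delta)^{1/2}Pf\|+\delta\|f\|\lesssim\|F\|.\tag{15}$$

**Step 2: expansion of $K$.** Taylor's formula gives, up to $O(\varepsilon^2r^2)$,

$$B_e=B(R)+(\tfrac23-\nu_h)\,r\cdot G,\qquad B_h=B(R)+(\nu_e-\tfrac23)\,r\cdot G.$$

The first derivatives of the remainders are $O(\varepsilon^2(r+r^2))$. Equation (2) becomes

$$K=h+H_1+S_++S_-+\mathcal R,\tag{16}$$

where

$$S_+=\frac{P^2}{2M}+\frac{r^2t}{8}+\frac{\xi b}{2}L+\frac{\xi}{2M}(r\cdot G)\,r^\perp\cdot P+\delta,$$

$$S_-=\frac bM\,r^\perp\cdot P+G\cdot Z,\qquad Z=\Big(\frac13-\frac1M\Big)rL-\frac i6r^\perp+\frac{\xi B}{6}r^2\,r.$$

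The remainder $\mathcal R$ is a combination of $1$, $L$ and $P$ with coefficients $O(\varepsilon^2(1+r)^4)$. The operator $S_+$ preserves parity in $r$, and $S_-$ reverses it. Therefore

$$KJf=\underbrace{(H_1J_1+S_+J_0+S_-J_1)f}_{\text{even in }r}+\underbrace{(S_-J_0+S_+J_1)f}_{\text{odd in }r}+\mathcal RJf.\tag{17}$$

By Eqs. (14) and (15), every term here has norm $\lesssim\|F\|$, except $P^2J_1f/2M$. That term is $P$ applied to $PJ_1f/2M$, and $\|(1+r)PJ_1f\|\lesssim\|F\|$. The remainder satisfies the better bound $\|\mathcal RJf\|\lesssim\delta\|F\|$.

**Step 3: the component along $\phi$.** Direct calculation gives

$$J_0^*(H_1J_1+S_+J_0)=\frac{P^2}{2M^*}+\beta t+\kappa_0\nabla^\perp B\cdot P+\delta.$$

Let $\rho=J_0^*KJf-F$. The operator $J_1$ carries a factor $B_0$, and $|\kappa-\kappa_0|\lesssim B_0$. Hence Eq. (14) gives

$$|\rho|\lesssim t|\nabla^2f|+t^2|f|+\varepsilon t^{1/2}|Pf|+\varepsilon^2|f|+|J_0^*\mathcal RJf|.$$

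By Eq. (15), for every $g$,

$$|\langle g,\rho\rangle|\lesssim\|F\|\,\big(\|tg\|+\delta\|g\|\big).\tag{18}$$

**Step 4: residual and energy.** Decompose any $\psi$ as $\phi g+\eta$, as in Lemma 2. Use Eq. (18) for $\phi g$ and Step 2 for $\eta$, noting that $\|(1+r)^{-1}P\eta\|^2\lesssim K[\eta]+\|\eta\|^2$. Then Eq. (7) gives

$$|\langle\psi,KJf-J_0F\rangle|\lesssim\|F\|\,K[\psi]^{1/2}.\tag{19}$$

Next,

$$K[Jf]=\langle f,F\rangle+\langle f,\rho\rangle+\langle J_1f,KJf\rangle.$$

The second term is $O(\|F\|^2)$ by Eqs. (15) and (18). Only the odd part of Eq. (17) and the remainder contribute to the third term. By Eq. (14), it is bounded by a constant times

$$\int\Big\{(t+\delta)|Pf|^2+|\nabla^2f|^2+\varepsilon t^{1/2}|f||Pf|\Big\}+\delta\|Pf\|\|F\|\lesssim\|F\|^2.$$

Thus $K[Jf]=\langle f,F\rangle+O(\|F\|^2)$. Now use the identity

$$\langle J_0F,K^{-1}J_0F\rangle=2\operatorname{Re}\langle J_0F,Jf\rangle-K[Jf]+\|K^{-1/2}(KJf-J_0F)\|^2.$$

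Since $\langle J_0F,Jf\rangle=\langle F,f\rangle$, Eq. (19) shows that the right-hand side equals $\langle F,K_{\rm eff}^{-1}F\rangle+O(\|F\|^2)$. This proves Eq. (12).

**Step 5: the levels.** Lemma 2 gives $1-J_0J_0^*\lesssim K$. Hence $K^{-1}$ differs in norm by at most $C$ from $K^{-1/2}J_0J_0^*K^{-1/2}$. The latter operator has the same max–min values as $J_0^*K^{-1}J_0$. Therefore

$$\Big|\frac1{\lambda_n(H)-E_0+\delta}-\frac1{\lambda_n(H_{\rm eff})-E_0+\delta}\Big|\le C.$$

Choosing $\delta=\lambda_n(H_{\rm eff})-E_0+\varepsilon$ gives Eq. (13). If this number is zero, let $\delta\to0$ instead. ∎

For $V=-1/r$ and $B_0=0$, we have $\phi\propto e^{-2r}$ and $w_\pm=(3r/16+r^2/4)\phi$. In weak fields, therefore,

$$E(B)\simeq-2+\frac{3B^2}{64},\qquad\frac M{M^*}\simeq1-\frac{21B_0^2}{128M},\qquad\kappa\simeq\frac{3\xi}{32M}.$$

The first two formulas contain the numbers $3/8$ and $21/128$ of Ref. [1]. The third has no counterpart there.

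## III. Cylindrical symmetry

Let $B(R)=\mathcal B(\varepsilon R)$, where $\mathcal B$ is radial, smooth, and bounded with all its derivatives. Near the origin, write

$$\mathcal B(X)=B_0+b_2+b_4+\dots,\qquad b_2=\tfrac12\mathcal B''X^2,\qquad b_4=\mathcal B_4X^4.$$

We assume that $B_0>0$ and $\mathcal B''>0$, and that $\inf\mathcal B>B_0$ outside each neighborhood of the origin. The total angular momentum $m$ is conserved.

In a homogeneous field, the lowest branch of Eq. (2) has the expansion $E(B)+P^2/2M^*(B)+\kappa_4(B)P^4+\dots$. Below, primes on $E$ and $1/M^*$ denote derivatives in $B$, and all coefficients are evaluated at $B_0$. Put

$$\Omega=\sqrt{E'\mathcal B''/M^*},\qquad u_4=E'\mathcal B_4+\tfrac18E''\mathcal B''^2,\qquad N=2n+|m|+1.$$

**Theorem 2.** *As $\varepsilon\to0$, the low-lying eigenvalues of $H$, labeled by fixed $n\ge0$ and $m\in\mathbb Z$, are*

$$\lambda_{n,m}=E_0+\varepsilon\Omega N+\varepsilon^2e_2+O(\varepsilon^3),$$

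*where*

$$\begin{aligned}e_2={}&\Big[\kappa_4(M^*\Omega)^2+\frac{u_4}{(M^*\Omega)^2}\Big]\frac{3N^2+1-m^2}{2}\\&+\mathcal B''\Big[\Big(\frac1{2M^*}\Big)'\,\frac{N^2+m^2+3}{4}+\kappa m+2\gamma\Big].\end{aligned}\tag{20}$$

*The constant $\gamma$ depends only on $B_0$, $V$ and the masses. In particular,*

$$\lambda_{n,m}-\lambda_{n,-m}=2\kappa m\,\mathcal B''\varepsilon^2+O(\varepsilon^3).\tag{21}$$

Equivalently, the levels through order $\varepsilon^2$ follow by perturbation theory from

$$P\cdot\frac1{2M^*(B)}P+E(B)+\kappa\nabla^\perp B\cdot P+\kappa_4P^4+\gamma\Delta B.$$

The first two terms generalize the Hamiltonian of Ref. [1], which gives equal energies for $\pm m$. The last three enter at the same order in $\varepsilon$ as the variation of the mass.

*Proof.* **Step 1: counting.** The vector potential in Eq. (11) is $O(\varepsilon)$, and moves the low levels by $O(\varepsilon^{3/2})$. By the harmonic approximation theorem [13], the remaining Schrödinger operator has low levels $E_0+\varepsilon\Omega N+o(\varepsilon)$ with multiplicity $N$. By Theorem 1, the same holds for $H$.

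The $N$ oscillator states in one group have distinct values of $m$. It therefore suffices to construct an approximate eigenfunction with error $O(\varepsilon^3)$ for each pair $(n,m)$.

**Step 2: approximate eigenfunctions.** Put $X=\varepsilon^{1/2}R$, and let $P$ now denote $-i\nabla_X$. Expanding Eq. (2) gives $H-E_0\sim h+\sum_{j\ge1}\varepsilon^{j/2}H_j$, where $H_j$ has parity $(-1)^j$ in $r$. With $Y=B_0r^2/4+\xi L/2$ and $Z$ evaluated at $B_0$, Eq. (16) gives

$$H_2=\frac{P^2}{2M}+b_2Y,\qquad H_3=\frac{b_2}{M}\,r^\perp\cdot P+\nabla b_2\cdot Z,$$

$$H_4=b_4Y+\frac{b_2^2r^2}{8}+\frac\xi{2M}(r\cdot\nabla b_2)\,r^\perp\cdot P+\mathcal B''Z_2.$$

The operator $Z_2$ acts on $r$ alone and does not depend on the profile.

We solve order by order for $\psi=\sum_{j=0}^5\varepsilon^{j/2}\psi_j$, with energy $E_0+\varepsilon e_1+\varepsilon^2e_2$. The first two orders give $\psi_0=J_0f$ and $\psi_1=J_1f$. At odd orders the source is odd in $r$, so $h$ can be inverted on it. At order two, solvability requires

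$$\big(P^2/2M^*+E'b_2\big)f=e_1f.\tag{22}$$

We take for $f$ the normalized oscillator state $(n,m)$, so that $e_1=\Omega N$. At order four, solvability fixes $e_2$ and the component of $\psi_2$ along $\phi$, because $e_1$ is simple in the sector $m$.

Each $\psi_j$ is a finite sum of Hermite functions of $X$ multiplied by exponentially decaying functions of $r$ with definite angular momentum. The Taylor remainders are polynomially bounded. The residual is therefore $O(\varepsilon^3)$.

Using the lower-order equations, the fourth-order condition reads

$$e_2=\langle\psi_0,H_4\psi_0\rangle+2\operatorname{Re}\langle H_3\psi_0,\psi_1\rangle+\langle\psi_1,(H_2-e_1)\psi_1\rangle-h[\psi_2].\tag{23}$$

**Step 3: the part odd in $m$.** Put $G_\pm=(\partial_1\pm i\partial_2)b_2$ and

$$I=\int\nabla^\perp b_2\cdot\operatorname{Re}(\bar fPf)=\mathcal B''m.$$

Integration by parts gives

$$\int b_2|P_\mp f|^2=\int b_2|Pf|^2\mp I,\qquad\operatorname{Re}\Big(\pm i\int G_\pm\bar fP_\mp f\Big)=I\mp\frac12\int\Delta b_2\,|f|^2.\tag{24}$$

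The first term of Eq. (23) contributes $\kappa_0I$. For the second term, we have

$$H_3\psi_0=\sum_\pm e^{\pm i\vartheta}r\phi\,\Big[\pm\frac{i\,b_2}{2M}P_\mp f+\frac{\pm1+\xi B_0r^2}{12}\,G_\mp f\Big].$$

By Eq. (24), its contribution is $I$ times the second term of Eq. (10).

The third term contains

$$\frac{B_0^2}{4M^2}\sum_\pm\Big\langle w_\pm,\Big(\frac{B_0r^2}4\pm\frac\xi2\Big)w_\pm\Big\rangle\int b_2|P_\mp f|^2.$$

This contributes $I$ times the last term of Eq. (10).

Finally, $-h\psi_2$ is the projection onto $\phi^\perp$ of

$$\frac{B_0^2r}{4M^2}\Big[\sum_\pm w_\pm e^{\pm2i\vartheta}P_\mp^2f-(w_++w_-)P^2f\Big]+\frac{B_0r^2}{4}\,\phi\,b_2f.$$

Since $\|P_\mp^2f\|=\|P^2f\|$, the quantity $h[\psi_2]$ is a real combination of $\|P^2f\|^2$, $\operatorname{Re}\langle P^2f,b_2f\rangle$ and $\|b_2f\|^2$. It is even in $m$. The odd part of $e_2$ is thus $\kappa I$.

**Step 4: the even part.** Eliminate $e_1$ from Eq. (23) by means of Eq. (22), and integrate by parts. The even part becomes

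$$c_1\|P^2f\|^2+c_2\int b_2|Pf|^2+\int\big(c_3b_2^2+E'b_4+\gamma\,\Delta b_2\big)|f|^2,$$

with coefficients independent of the profile and of $f$.

The same algebra, applied to a constant $b_2$ and a plane wave $f$, is the perturbation series of the homogeneous problem. Hence $c_1=\kappa_4$, $c_2=(1/2M^*)'$ and $c_3=E''/2$. The oscillator moments are

$$(M^*\Omega)^2\langle X^4\rangle=\frac{\langle P^4\rangle}{(M^*\Omega)^2}=\frac{3N^2+1-m^2}{2},\qquad\int X^2|Pf|^2=\frac{N^2+m^2+3}{2}.$$

These give Eq. (20). ∎

The splitting coefficient $\kappa$ vanishes for equal masses. For unequal masses it is nonzero in weak fields, since $\kappa=\kappa_0+O(B_0)$.

Equation (10) can be checked in the Landau limit by formally setting $V=0$. Then $w_+=r\phi/(B_0\nu_e)$ and $w_-=r\phi/(B_0\nu_h)$, which give $1/M^*=0$ and $\kappa=-\xi/4B_0$. The same $\kappa$ results from expanding the cyclotron energy $[\nu_eB(x)+\nu_hB(y)]/2$ for two guiding centers separated by $P^\perp/B_0$.

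## IV. The exciton trapping energy

We now drop the assumption of slow variation. Suppose only that the bounded $C^1$ field tends to $B_\infty\ge0$ at infinity. Following Ref. [1], define the trapping energy as

$$E_T=E(B_\infty)-\inf\operatorname{spec}H.$$

**Theorem 3.**

*(a) We have $0\le E_T\le E(B_\infty)-E(\inf|B|)$. The upper bound is approached by the dilated profiles $B(x/\ell)$ as $\ell\to\infty$.*

*(b) If $E_T>0$, the bottom of the spectrum is an isolated eigenvalue of finite multiplicity.*

*(c) Suppose that $B^2-B_\infty^2$ is not identically zero, that its positive part is integrable, and that*

$$\int(B^2-B_\infty^2)\,d^2x\le0.\tag{25}$$

*Then $E_T>0$.*

In particular, suppose that $B\ge0$ and that $B-B_\infty$ does not change sign. Then the exciton is trapped **if and only if** $B<B_\infty$ somewhere. If $B_\infty=0$, no profile traps it.

*Proof.* (a) The upper bound is Eq. (5). For the lower bound, use Eq. (3) with reference field $B_\infty$ and a wide real function $g$ supported far away.

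For the dilated profiles, use Eq. (3) with reference field $\inf|B|$. Take a wide real $g$ centered at $\ell X_0$, where $|B(X_0)|$ is close to $\inf|B|$. As $\ell\to\infty$, $k*t$ tends to $\beta[B(X_0)^2-\inf B^2]$ on the support of $g$. This limit can be made arbitrarily small.

(b) By Persson's formula [12], the bottom of the essential spectrum is the limiting lowest energy of states supported outside large balls in $\mathbb R^4$. Let $s^2=|x|^2+|y|^2$. Use an IMS partition, homogeneous of degree zero, subordinate to the three cones

$$\{|x|,|y|>s/4\},\qquad\{|y|<s/2\},\qquad\{|x|<s/2\}.$$

The localization error tends to zero as $s\to\infty$. In the first cone, Lemma 1 with reference field $B_\infty$ gives energy at least $E(B_\infty)-o(1)$.

Let $\epsilon_1=\inf\operatorname{spec}\frac12(p+A)^2$. In the other two cones, $V\to0$ and one particle is far away. The inequality $(p+A)^2\ge B$ bounds the energy below, up to $o(1)$, by

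$$\Sigma=\min\{\nu_eB_\infty/2+\nu_h\epsilon_1,\ \nu_hB_\infty/2+\nu_e\epsilon_1\}.$$

Thus the essential spectrum lies at or above $\min\{E(B_\infty),\Sigma\}$.

If $\epsilon_1\ge B_\infty/2$, then $\Sigma>E(B_\infty)$ and the claim follows. Otherwise, Persson's formula for one particle shows that $\epsilon_1$ is an eigenvalue, with eigenfunction $w$. Since $V<0$, the state $w(x)\overline{w(y)}$ has energy below $\epsilon_1$ in Eq. (1), and $\epsilon_1<\Sigma$. So $\inf\operatorname{spec}H$ lies below both thresholds.

(c) Use Eq. (3) with reference field $B_\infty$, and put $W=k*t$. We follow the usual argument for weak binding in two dimensions [14]. Choose logarithmic cutoffs $\zeta_j\uparrow1$ with $\|\nabla\zeta_j\|\to0$, each equal to $1$ on a disk whose radius tends to infinity.

If $\int t<0$, the right-hand side of Eq. (3) at $\zeta_j$ tends to $\beta\int t<0$.

If $\int t=0$, then $W\not\equiv0$, because $\hat k$ is real-analytic and $\hat k(0)=\beta>0$. Choose a real $g\in C_c^\infty$ with $\int Wg<0$. The right-hand side of Eq. (3) at $\zeta_j+sg$ tends to $2s\int Wg+O(s^2)$, which is negative for small $s>0$. ∎

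## V. Magnetic field profiles

### A. Magnetic antidot

Consider a $C^1$ antidot with $0\le B\le B_\infty$ and $B\not\equiv B_\infty$. By Theorem 3 it traps the exciton, whatever its radius and the applied field. Its trapping energy never exceeds $E(B_\infty)-E(0)$. If the field vanishes somewhere, this bound is approached as the antidot is enlarged.

### B. Magnetized disk

The stray field of a finite magnet has zero net flux through the plane, so it fails Eq. (25). Equation (3) nevertheless gives a sufficient condition for trapping.

Let $B=B_\infty+\tau v$. Here $v\not\equiv0$ is bounded, $C^1$, integrable and vanishes at infinity, with $\int v=0$. Define its characteristic length by

$$\Lambda^2=\frac{\int|\hat v(q)|^2q^{-2}\,d^2q}{\int|\hat v(q)|^2\,d^2q}.$$

**Corollary.** *Suppose that, with moments taken in $\phi_{B_\infty}$,*

$$MB_\infty^2\Big(\langle r^2\rangle\Lambda^2-\tfrac12\langle r^4\rangle\Big)>1.\tag{26}$$

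*Then $E_T>0$ for all sufficiently small $\tau\ne0$ of either sign.*

*Proof.* Insert $\zeta_j+\tau g$ in Eq. (3), with real $g\in C_c^\infty$. As $j\to\infty$, the right-hand side tends to

$$\tau^2\Big[\beta\|v\|^2+4B_\infty\int(k*v)\,g+\frac{\|\nabla g\|^2}{2M}\Big]+O(\tau^3).$$

The infimum of the bracket over $g$ is

$$\int\Big(\beta-\frac{8MB_\infty^2\,\hat k(q)^2}{q^2}\Big)|\hat v|^2\,\frac{d^2q}{(2\pi)^2}.$$

Apply $\cos z\ge1-z^2/2$ to the radial measure $k*k$. This gives $\hat k^2\ge\beta^2-\beta\langle r^4\rangle q^2/16$. Hence the infimum is negative under Eq. (26). ∎

For a thin disk of radius $a$ at distance $d$ from the plane, $\hat v\propto e^{-qd}\mathsf J_1(qa)$, where $\mathsf J_1$ is the Bessel function. Reference [1] uses $a=10d=2\ \mu$m. We have $\mathsf J_1^2\le1/2$ everywhere, and $\mathsf J_1(z)\ge z/2-z^3/16$ on $[0,2]$. Therefore

$$\Lambda^2\ge8d^2\,e^{-2/5}\,\frac7{24}>1.5\,d^2.$$

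The GaAs parameters of Ref. [1] give $M=7.27$, a Bohr radius of $11.8$ nm and a field unit of $4.7$ T. Thus $d\simeq17$, and the applied fields of magnitude $0.25$ T and $0.35$ T correspond to $0.053\le B_\infty\le0.075$.

It remains to bound the moments for $V=-1/r$. The Wronskian argument of Lemma 1 shows that $\phi_B/\phi_0$ is decreasing, so $\langle r^4\rangle\le15/32$. The inequalities

$$\langle1/r\rangle\le2\langle p^2\rangle^{1/2},\qquad E(B)\le-2+\frac{3B^2}{64}$$

give $\langle p^2\rangle^{1/2}\le2+0.31B$. The uncertainty relation $\langle r^2\rangle\langle p^2\rangle\ge1$ then gives $\langle r^2\rangle\ge0.24$.

The left-hand side of Eq. (26) therefore exceeds $2$. This disk traps the exciton at every sufficiently small nonzero magnetization. The negative trapping energies reported at weak magnetization in Ref. [1] do not represent a threshold of the Hamiltonian (1).

## VI. Conclusions

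We have derived the center-of-mass Hamiltonian of a two-dimensional exciton in a slowly varying field of any strength, with the error bound (13). Its mass and vector potential are determined by the homogeneous ground state and two radial equations. In a circular trap, the level spacings are given through second order by Eq. (20), including the splitting (21) of opposite angular momenta. For profiles of any size, Theorem 3 bounds the trapping energy sharply. It also decides completely whether a perturbation of one sign traps, provided the field does not reverse.

Spin and excited internal states were not considered. The constants in Theorem 1 were not evaluated, and for perturbations of both signs, Eqs. (25) and (26) are sufficient conditions only.
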